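\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint,cite}

\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A short proof of the Harnack inequality for the $p(x)$-Laplace equation
with a non-logarithmic exponent of Zhikov type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Skrypnik and Yevgenieva on Harnack's inequality and
H\"older continuity at $x_0$ for bounded solutions of equations modelled on
$$
{\rm div}\big(|\nabla u|^{p(x)-2}\nabla u\big)=0,\quad
p(x)=p+L\frac{\log\log\frac1{|x-x_0|}}{\log\frac1{|x-x_0|}},\quad L>0.
$$
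It uses one family of test functions and the unweighted Sobolev and Poincar\'e inequalities in
$W^{1,1}$. The weak Harnack inequality is obtained with the exponent $p-1$ and without
monotonicity of the operator.
\end{abstract}

\section{Introduction and main results}

Fix a point $x_0$ of a bounded domain $\Omega\subset\mathbb R^n$, $n\geqslant2$, and consider the
equation
\begin{equation}\label{eq}
{\rm div}\,\mathbf A(x,\nabla u)=0,\quad x\in\Omega .
\end{equation}
Here $\mathbf A:\Omega\times\mathbb R^n\to\mathbb R^n$ is a Carath\'eodory function such that
\begin{equation}\label{structure}
\mathbf A(x,\xi)\,\xi\geqslant K_1|\xi|^{p(x)},\qquad
|\mathbf A(x,\xi)|\leqslant K_2|\xi|^{p(x)-1},
\end{equation}
with constants $K_1,K_2>0$, and for $0<|x-x_0|\leqslant e^{-e}$ the exponent is given by
\begin{equation}\label{exponent}
p(x)=p+\omega(|x-x_0|),\qquad \omega(r)=L\,\frac{\log\log\frac1r}{\log\frac1r},
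\qquad p>1,\quad L>0 .
\end{equation}
Skrypnik and Yevgenieva \cite{SY} proved that bounded solutions of \eqref{eq} are H\"older
continuous at $x_0$, and that the non-negative ones satisfy Harnack's inequality in small balls
centred at $x_0$, with a constant independent of the radius. Our purpose is to give an elementary
and self-contained proof of their results.

We begin with the background. Under the logarithmic condition
$\osc_{B_r}p(x)\leqslant C/\log\frac1r$, Harnack's inequality is due to Alkhutov \cite{Alk}, and
H\"older continuity to Alkhutov and to Fan and Zhao \cite{FZ}. The exponent \eqref{exponent}
violates this condition. Its modulus of continuity comes from Zhikov's theorem \cite{Zh} on the
density of smooth functions. Continuity and Harnack type inequalities under non-logarithmic moduli
were studied in \cite{AK,Sur,SSV}. In those works the estimates deteriorate as the radius
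decreases, and continuity requires a numerator such as $\log\log\log\frac1r$ in place of
$\log\log\frac1r$. A sufficient condition for measurable exponents was given by Alkhutov and
Surnachev \cite{AS}.

The proof in \cite{SY} develops De Giorgi's theory for a weighted class, establishes two-sided
capacity estimates for auxiliary solutions, and passes to super-solutions by the comparison
principle. Savchenko, Skrypnik and Yevgenieva \cite{SSY} then treated generalized Orlicz growth
under a Muckenhoupt type condition, which covers \eqref{exponent}. When this condition is imposed at
one point, they again use auxiliary solutions. When it is imposed on all balls, they use local
clustering, and they note a reduction to the theorem of DiBenedetto and Trudinger \cite{DT}. Their
weak Harnack inequalities hold with some small exponent. Recently, Adamadze, Balci and Diening
\cite{ABD} obtained local boundedness and higher integrability under a Muckenhoupt condition on
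$p(x)$.

Solutions are understood as in \cite{SY}. Let $W(\Omega)$ consist of all $u\in W^{1,1}(\Omega)$
with $|\nabla u|^{p(x)}\in L^1(\Omega)$, and let $W_0(\Omega):=W(\Omega)\cap W^{1,1}_0(\Omega)$.

\begin{definition}
A function $u\in W(\Omega)\cap L^\infty(\Omega)$ is called a bounded weak sub(super)-solution of
\eqref{eq} if
\begin{equation}\label{weak}
\int_\Omega\mathbf A(x,\nabla u)\,\nabla\varphi\,dx\leqslant(\geqslant)\,0
\quad\text{whenever } 0\leqslant\varphi\in W_0(\Omega).
\end{equation}
It is called a bounded weak solution if both inequalities hold.
\end{definition}

Throughout, $\sup$, $\inf$ and $\osc$ are essential ones, and $\fint$ denotes the mean value. The
letter $\gamma$ stands for constants $\geqslant1$, not always the same, that depend only on the
data $n,p,K_1,K_2,M$, where $M$ is the bound for $u$ in the statements below. We consider radii
$\rho$ for which
\begin{equation}\label{small}
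B_{2\rho}(x_0)\subset\Omega,\qquad 2\rho\leqslant e^{-e},\qquad \omega(2\rho)\leqslant\tfrac12 .
\end{equation}

The first theorem concerns continuity.

\begin{theorem}\label{th1}
Let \eqref{structure}, \eqref{exponent} hold and let $u$ be a bounded weak solution of \eqref{eq},
$|u|\leqslant M$. Then $u$ is H\"older continuous at $x_0$. More precisely, there is
$\alpha\in(0,1)$, depending only on the data, such that
\begin{equation}\label{holder}
\osc_{B_r(x_0)}u\leqslant4(M+2\rho)\Big(\frac r{2\rho}\Big)^{\alpha},\qquad 0<r\leqslant2\rho,
\end{equation}
provided that $\rho$ satisfies \eqref{small}.
\end{theorem}

The second one is the weak Harnack inequality.

\begin{theorem}\label{th2}
Let \eqref{structure}, \eqref{exponent} hold and let $u$ be a bounded weak super-solution of
\eqref{eq} with $0\leqslant u\leqslant M$ in $B_{2\rho}(x_0)$. Then for every $\theta\in(0,p-1]$
\begin{equation}\label{wh}
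\bigg(\fint_{B_\rho(x_0)}u^\theta\,dx\bigg)^{\frac1\theta}
\leqslant\gamma\,\Big(\inf_{B_{\rho/2}(x_0)}u+\rho\Big),
\end{equation}
provided that $\rho$ satisfies \eqref{small}.
\end{theorem}

The third one contains the upper bound and Harnack's inequality.

\begin{theorem}\label{th3}
Let \eqref{structure}, \eqref{exponent} hold and let $u$ be a bounded weak sub-solution of
\eqref{eq} with $0\leqslant u\leqslant M$ in $B_{2\rho}(x_0)$. Then for every $\theta\in(0,p]$
\begin{equation}\label{sup}
\sup_{B_{\rho/2}(x_0)}u\leqslant\gamma^{1/\theta^2}
\bigg\{\bigg(\fint_{B_\rho(x_0)}u^\theta\,dx\bigg)^{\frac1\theta}+\rho\bigg\},
\end{equation}
provided that $\rho$ satisfies \eqref{small}. If, in addition, $u$ is a solution, then
\begin{equation}\label{harnack}
\sup_{B_{\rho/2}(x_0)}u\leqslant\gamma\,\Big(\inf_{B_{\rho/2}(x_0)}u+\rho\Big).
\end{equation}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1--1.3 of \cite{SY}. The small radii considered there satisfy
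$B_{16\rho}(x_0)\subset\Omega$ and
$(\log\log\frac1{16\rho})^{-1}+\bar\gamma\,\omega(16\rho)\leqslant1$, where $\bar\gamma$ is some
constant depending on the data. This implies \eqref{small} already for $\bar\gamma=2$. The weak
Harnack inequality of \cite{SY} assumes that $\mathbf A$ is strictly monotone and that
$\theta<p-1$, and its constant is $(\gamma'/(p-1-\theta))^{1/\theta}$. It follows from \eqref{wh}
with $\gamma'=(p-1)\gamma^{p-1}$.

Two points in the wording of \cite{SY} need care. First, the theorems there refer to the label of
the logarithmic condition, while the hypothesis announced and used is \eqref{exponent}. Second, the
constant in the counterpart of \eqref{sup} is written without dependence on $\theta$. Some
dependence as $\theta\to0$ is unavoidable, see Remark \ref{rem:theta}.
\end{remark}

Let us describe the method and its sources. We use Moser's iteration \cite{Mo,Tr67} for the sum of
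$u$ and the radius, as is customary for variable exponents since \cite{Alk}. From \cite{SY} we take
the idea of treating the variable part of the exponent as a weight. The proof becomes short because
of two observations.

The first is that, after scaling to the unit ball and freezing the exponent at its \emph{largest}
value, the weight lies between $\gamma^{-1}|y|^{1/2}$ and $1$. These bounds are the same for all
radii, so no theory of weights is needed.

The second is that, with the cut-off function $1-|y|$, the energy estimate for a small power
$f=v^{\pm\sigma}$ of the rescaled super-solution has the same ball on both sides:
$$
\int_{B_1}|y|^{\frac12}(1-|y|)\,|\nabla f|\,dy\leqslant\gamma\,\sigma\int_{B_1}f\,dy .
$$
The left-hand side controls the mean oscillation of $f$ over the whole of $B_1$. So for small
$\sigma$ both $v^\sigma$ and $v^{-\sigma}$ exceed half of their mean values on most of the ball,
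and the product of the two mean values is at most $4$. This step takes the place of the expansion
of positivity and the capacity estimates of \cite{SY}. It also takes the place of the
John--Nirenberg or Bombieri--Giusti \cite{BG} lemma in Moser's scheme.

The other tools are of known types. Poincar\'e inequalities with the distance to the boundary in
front of the gradient go back to Boas and Straube \cite{BS}, see also \cite{HS,DD}. Our Sobolev
inequality is a simple relative of those in \cite{CKN}. Iteration with growing powers of a single
cut-off function is also an old device, cf.\ \cite{Tr71}. We prove all the versions that we need.

Section \ref{Sec2} contains four lemmas, and the theorems are deduced from them in
Section \ref{Sec3}.

\section{Auxiliary propositions and integral estimates}\label{Sec2}

Let $B=B_1(0)$, let $\|\cdot\|_t$ be the norm of $L^t(B)$, and let $f_G:=\fint_Gf\,dy$. Set
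$$
\zeta(y):=1-|y|,\qquad \kappa:=\frac{2n}{2n-1},\qquad
E(f):=\int_B|y|^{\frac12}\,\zeta\,|\nabla f|\,dy .
$$

\subsection{Weighted Poincar\'e and Sobolev inequalities}

We rely on two classical facts. One is the Sobolev inequality
$\|f\|_{n/(n-1)}\leqslant C(n)\|\nabla f\|_1$ for $f\in W^{1,1}_0(B)$. The other is the Poincar\'e
inequality $\int_K|f-f_K|\,dy\leqslant C(K)\int_K|\nabla f|\,dy$ for $f\in W^{1,1}(K)$, where $K$
is an annulus in $\mathbb R^n$, $n\geqslant2$.

\begin{lemma}\label{lem1}
For every $f\in W^{1,1}(B)\cap L^\infty(B)$
\begin{align}
\|f-f_B\|_1&\leqslant\gamma\,E(f),\label{poincare}\\
\|\zeta^{\frac12}f\|_\kappa&\leqslant\gamma\,\big(E(f)+\|f\|_1\big).\label{sobolev}
\end{align}
\end{lemma}

\begin{proof}
Write $r=|y|$, $\phi(r)=(1-r)(1-2r)$ and $X(y)=r^{-1/2}\phi(r)\,y$. The field $X$ belongs to
$W^{1,1}_0(B)$, and
$$
|X|\leqslant r^{\frac12}\zeta,\qquad
{\rm div}\,X=r^{-\frac12}\big[(n-\tfrac12)\phi(r)+r\phi'(r)\big].
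$$
The expression in square brackets equals $n-\frac12$ at $r=0$ and $1$ at $r=1$. Hence
${\rm div}\,X\geqslant\frac12r^{-1/2}-\gamma\chi_K$ for some annulus $K=\{\delta<r<1-\delta\}$,
$\delta=\delta(n)\in(0,\frac12)$. Since
$\int_B|f|\,{\rm div}\,X\,dy=-\int_BX\,\nabla|f|\,dy\leqslant E(f)$, we get the Hardy type
inequality
\begin{equation}\label{hardy}
\|r^{-\frac12}f\|_1\leqslant2E(f)+\gamma\int_K|f|\,dy .
\end{equation}
Apply it to $f-f_K$ and use the Poincar\'e inequality in $K$, where
$r^{1/2}\zeta\geqslant\delta^{3/2}$. This gives $\|f-f_K\|_1\leqslant\gamma E(f)$, and
\eqref{poincare} follows because $\|f-f_B\|_1\leqslant2\|f-f_K\|_1$.

Next, $\frac1\kappa=\frac12+\frac{n-1}{2n}$ and $|\nabla(r^{1/2}\zeta)|\leqslant r^{-1/2}$. By the
H\"older and Sobolev inequalities,
$$
\|\zeta^{\frac12}f\|_\kappa^2\leqslant\|r^{-\frac12}f\|_1\,\|r^{\frac12}\zeta f\|_{\frac n{n-1}}
\leqslant\gamma\,\|r^{-\frac12}f\|_1\,\big(E(f)+\|r^{-\frac12}f\|_1\big).
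$$
Together with \eqref{hardy} this proves \eqref{sobolev}.
\end{proof}

\subsection{Upper and lower bounds for the weight}

In the rest of this section $B_R(x_0)\subset\Omega$, $R\leqslant e^{-e}$,
$\omega(R)\leqslant\frac12$, and $u$ is a bounded weak sub- or super-solution with
$0\leqslant u\leqslant M$ in $B_R(x_0)$. For $y\in B$ set
$$
v(y):=1+\frac{u(x_0+Ry)}R,\qquad P(y):=p(x_0+Ry),\qquad q:=p+\omega(R).
$$
Then $\nabla v(y)=(\nabla u)(x_0+Ry)$ and $1\leqslant v\leqslant(1+M)/R$. About the positive
function $\omega$ we need only that on $(0,e^{-e}]$
\begin{equation}\label{monotone}
\omega(r)\ \text{ is non-decreasing},\qquad \omega(r)\log\tfrac1r\ \text{ is non-increasing}.
\end{equation}
In particular, $p\leqslant P\leqslant q\leqslant p+\frac12$.

\begin{lemma}\label{lem2}
Almost everywhere in $B$
\begin{equation}\label{weight}
\gamma^{-1}|y|^{\frac12}\leqslant\Big(\frac\zeta v\Big)^{q-P}\leqslant1 .
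\end{equation}
\end{lemma}

\begin{proof}
The upper bound holds because $\zeta\leqslant1\leqslant v$. By \eqref{monotone} we have
$\omega(R)\log\frac1R\leqslant\omega(R|y|)\log\frac1{R|y|}$, and therefore
$$
(q-P)\log\frac1R\leqslant\omega(R|y|)\log\frac1{|y|}\leqslant\frac12\log\frac1{|y|}.
$$
Since $\log\frac1R\geqslant1$ and $\log t\leqslant t-1$, this also gives
$$
(q-P)\log\frac1\zeta\leqslant\frac12\log\frac1{|y|}\,\log\frac1\zeta
\leqslant\frac12\cdot\frac\zeta{|y|}\cdot\frac{|y|}\zeta=\frac12 .
$$
As $v\leqslant(1+M)/R$, we conclude that
$(v/\zeta)^{q-P}\leqslant\big(e(1+M)/|y|\big)^{1/2}$.
\end{proof}

\subsection{Energy estimate}

We call a real number $s$ \emph{admissible} if
$$
u\text{ is a sub-solution and }s\geqslant p,\qquad\text{or}\qquad
u\text{ is a super-solution and }s\leqslant\frac{p-1}\kappa .
$$
The next lemma is the only place where the equation is tested.

\begin{lemma}\label{lem3}
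If $s$ is admissible and $a\geqslant0$, then
\begin{equation}\label{energy}
E(\zeta^av^s)\leqslant\big(a+\gamma\,|s|\,(1+a)^2\big)\int_B\zeta^av^s\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta=s+1-q$. Then $\beta\geqslant\frac12$ in the first case of admissibility and
$\beta\leqslant-\frac{p-1}{2n}$ in the second. The function $v$ is bounded and $v\geqslant1$, while
$\zeta^{a+q}$ is Lipschitz and vanishes on $\partial B$. So $\varphi=v^\beta\zeta^{a+q}$, written in
the variable $x$ and extended by zero, belongs to $W_0(\Omega)$. In both cases \eqref{weak} and
\eqref{structure} give
\begin{equation}\label{tested}
K_1|\beta|\int_Bv^{\beta-1}\zeta^{a+q}\,|\nabla v|^{P}\,dy
\leqslant K_2(a+q)\int_Bv^{\beta}\zeta^{a+q-1}\,|\nabla v|^{P-1}\,dy ,
\end{equation}
and both integrals are finite. Put
$$
g:=\frac{\zeta\,|\nabla v|}v,\qquad d\nu:=\Big(\frac\zeta v\Big)^{q-P}\zeta^av^s\,dy,\qquad
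H:=1+\frac{K_2(a+q)}{K_1|\beta|}\leqslant\gamma\,(1+a).
$$
The integrals in \eqref{tested} are exactly $\int_Bg^P\,d\nu$ and $\int_Bg^{P-1}\,d\nu$. Since
$(g^{P-1}-H^{P-1})(g-H)\geqslant0$, it follows that
$$
\int_BH^{P-1}(g-H)\,d\nu\leqslant\int_Bg^{P-1}(g-H)\,d\nu\leqslant0 .
$$
Here $H^{P-1}\geqslant H^{p-1}$ and $H^P\leqslant H^{p+1}$, so
$\int_Bg\,d\nu\leqslant H^2\nu(B)$. By \eqref{weight} this implies
$$
\int_B|y|^{\frac12}\,g\,\zeta^av^s\,dy\leqslant\gamma\,(1+a)^2\int_B\zeta^av^s\,dy .
$$
It remains to note that $\zeta\,|\nabla(\zeta^av^s)|\leqslant(a+|s|\,g)\,\zeta^av^s$.
\end{proof}

\subsection{Moser type lemma}

For $|\sigma|\leqslant p$ and $t\geqslant1$ set
$$
N_\sigma(t):=\bigg(\int_B\zeta^{n(t-1)}\,v^{\sigma t}\,dy\bigg)^{\frac1t}.
$$
This is the norm of the bounded function $w=\zeta^nv^\sigma$ in $L^t(B,\zeta^{-n}dy)$, and
$N_\sigma(1)=\int_Bv^\sigma\,dy$.

\begin{lemma}\label{lem4}
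If $\sigma t$ is admissible, then
\begin{equation}\label{step}
N_\sigma(\kappa t)\leqslant(\gamma\,t^3)^{\frac1t}\,N_\sigma(t).
\end{equation}
If $t_0\geqslant1$ and $\sigma t$ is admissible for all $t\geqslant t_0$, then
\begin{equation}\label{moser}
\sup_{B_{1/2}(0)}v^\sigma\leqslant\gamma^{t_0}\int_Bv^\sigma\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\zeta^{n(t-1)}v^{\sigma t}$. Then $\|f\|_1=N_\sigma(t)^t$ and, because
$\kappa(n-\frac12)=n$, also $\|\zeta^{1/2}f\|_\kappa=N_\sigma(\kappa t)^t$. Lemma \ref{lem3} gives
$E(f)\leqslant\gamma t^3\|f\|_1$, so \eqref{step} follows from \eqref{sobolev}.

Now apply \eqref{step} with $t_j=\kappa^jt_0$, $j=0,1,2,\dots$. The sum
$\sum_jt_j^{-1}\log(\gamma t_j^3)$ is bounded independently of $t_0\geqslant1$. Hence
$$
\sup_Bw\leqslant\liminf_{j\to\infty}N_\sigma(t_j)\leqslant\gamma\,N_\sigma(t_0)
\leqslant\gamma\,\Big(\sup_Bw\Big)^{1-\frac1{t_0}}N_\sigma(1)^{\frac1{t_0}} .
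$$
Since $0<\sup_Bw<\infty$, we obtain $\sup_Bw\leqslant\gamma^{t_0}N_\sigma(1)$. This proves
\eqref{moser}, as $\zeta\geqslant\frac12$ in $B_{1/2}(0)$.
\end{proof}

\section{Harnack's inequality and continuity, proof of Theorems \ref{th1}--\ref{th3}}\label{Sec3}

\subsection{Weak Harnack inequality, proof of Theorem \ref{th2}}

Take $R=2\rho$. If $0<\sigma\leqslant(p-1)/\kappa$, then $\sigma$ and $-\sigma$ are both
admissible. By \eqref{poincare} and by \eqref{energy} with $a=0$,
$$
\|f-f_B\|_1\leqslant\gamma_0\,\sigma\,f_B\,|B|\qquad\text{for } f=v^\sigma
\text{ and } f=v^{-\sigma},
$$
where $\gamma_0$ depends only on the data. Fix $\sigma=(p-1)\kappa^{-k}$, where $k$ is the least
positive integer for which $\gamma_0\sigma\leqslant\frac16$. Chebyshev's inequality gives
$|\{f<\frac12f_B\}|\leqslant\frac13|B|$ for each of the two functions. So there is a point of $B$
that lies in neither of these two sets, and at this point
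\begin{equation}\label{cross}
1=v^\sigma\,v^{-\sigma}\geqslant\tfrac14\,(v^\sigma)_B\,(v^{-\sigma})_B .
\end{equation}

For $t=1,\kappa,\dots,\kappa^{k-1}$ we have $\sigma t\leqslant(p-1)/\kappa$, so \eqref{step}
applies. We use these $k$ inequalities, then \eqref{cross}, and then \eqref{moser} for $-\sigma$
with $t_0=1$:
$$
N_\sigma(\kappa^k)\leqslant\gamma\int_Bv^\sigma\,dy
\leqslant\gamma\bigg(\int_Bv^{-\sigma}\,dy\bigg)^{-1}\leqslant\gamma\inf_{B_{1/2}(0)}v^\sigma .
$$
Raise this to the power $1/\sigma$. Since $\sigma\kappa^k=p-1$, $\zeta\geqslant\frac12$ in
$B_{1/2}(0)$, and $k$ depends only on the data, in the original variables we obtain
$$
\bigg(\fint_{B_\rho(x_0)}(u+2\rho)^{p-1}\,dx\bigg)^{\frac1{p-1}}
\leqslant\gamma\,\Big(\inf_{B_\rho(x_0)}u+2\rho\Big).
$$
This implies \eqref{wh} for $\theta=p-1$, and H\"older's inequality gives it for smaller $\theta$.
\qed

\subsection{Proof of Theorem \ref{th3}}

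Take $R=\rho$. Inequality \eqref{moser} with $\sigma=\theta$ and $t_0=p/\theta$ yields
$$
\sup_{B_{\rho/2}(x_0)}(u+\rho)^\theta\leqslant\gamma^{\frac p\theta}
\fint_{B_\rho(x_0)}(u+\rho)^\theta\,dx
\leqslant2^{\theta+1}\,\gamma^{\frac p\theta}
\max\bigg\{\fint_{B_\rho(x_0)}u^\theta\,dx,\ \rho^\theta\bigg\}.
$$
Raising this to the power $1/\theta$ we get \eqref{sup}. For a solution, \eqref{harnack} follows
from \eqref{sup} and \eqref{wh} with $\theta=p-1$. \qed

\begin{remark}\label{rem:theta}
The constant in \eqref{sup} cannot be independent of $\theta$. For small $\rho$ let
$$
\Omega=B_{16\rho}(x_0),\qquad \mathbf A(x,\xi)=|\xi|^{p(x)-2}\xi,\qquad
u(x)=\frac{(|x-x_0|-\rho/4)_+}{16\rho}.
$$
The field $\mathbf A(x,\nabla u)$ is bounded, radial and directed outwards, and its length is
non-decreasing in $|x-x_0|$. Its divergence is therefore non-negative, and $u$ is a sub-solution.
Moreover, $\sup_\Omega u=\frac{63}{64}$, $\sup_{B_{\rho/2}(x_0)}u=\frac1{64}$ and
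$\fint_{B_\rho(x_0)}u^\theta\,dx\leqslant1-4^{-n}$. If \eqref{sup} held with $\gamma$ in place of
$\gamma^{1/\theta^2}$, then letting $\theta\to0$ would give $\frac1{64}\leqslant\gamma\rho$, which
is false for small $\rho$.
\end{remark}

\subsection{Proof of Theorem \ref{th1}}

Let $r_j=2\rho\,4^{-j}$, and let $M_j$, $m_j$ be the supremum and the infimum of $u$ over
$B_{r_j}(x_0)$. The function $u-m_j$ is a solution with values in $[0,2M]$ in this ball. By
\eqref{harnack} with $r_j/2$ in place of $\rho$,
$$
M_{j+1}-m_j\leqslant\gamma_1\Big(m_{j+1}-m_j+\frac{r_j}2\Big),
$$
where $\gamma_1\geqslant2$ depends only on the data. With $\lambda=1-\gamma_1^{-1}\in[\frac12,1)$
this gives
$$
M_{j+1}-m_{j+1}\leqslant\lambda\,(M_{j+1}-m_j)+\frac{r_j}2
\leqslant\lambda\,(M_j-m_j)+\frac{r_j}2 .
$$
Hence $M_{j+1}-m_{j+1}+2r_{j+1}\leqslant\lambda\,(M_j-m_j+2r_j)$, and by induction
$M_j-m_j\leqslant2\lambda^j(M+2\rho)$. Define $\alpha$ by $4^{-\alpha}=\lambda$. For
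$r_{j+1}<r\leqslant r_j$ we have $\lambda^j\leqslant2(r/r_0)^\alpha$, and \eqref{holder} follows.
\qed

\begin{remark}
The formula for $\omega$ was used only through \eqref{monotone}. Theorems \ref{th1}--\ref{th3}
therefore hold, with the same constants, for every positive $\omega$ that satisfies
\eqref{monotone} and tends to zero as $r\to0$. An example is $\omega(r)=1/\log\log\frac1r$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABD} D. Adamadze, A. Kh. Balci, L. Diening, Variable exponent regularity via Muckenhoupt
condition, arXiv:2608.12095 (2026).

\bibitem{Alk} Yu. A. Alkhutov, The Harnack inequality and the H\"older property of solutions of
nonlinear elliptic equations with a nonstandard growth condition, Differ. Equ. 33 (1997),
1653--1663.

\bibitem{AK} Yu. A. Alkhutov, O. V. Krasheninnikova, On the continuity of solutions to elliptic
equations with variable order of nonlinearity, Proc. Steklov Inst. Math. 261 (2008), 1--10.

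\bibitem{AS} Yu. A. Alkhutov, M. D. Surnachev, H\"older continuity and Harnack's inequality for
$p(x)$-harmonic functions, Trudy Mat. Inst. Steklova 308 (2020), 7--27.

\bibitem{BS} H. P. Boas, E. J. Straube, Integral inequalities of Hardy and Poincar\'e type, Proc.
Amer. Math. Soc. 103 (1988), 172--176.

\bibitem{BG} E. Bombieri, E. Giusti, Harnack's inequality for elliptic differential equations on
minimal surfaces, Invent. Math. 15 (1972), 24--46.

\bibitem{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, First order interpolation inequalities with
weights, Compositio Math. 53 (1984), 259--275.

\bibitem{DT} E. DiBenedetto, N. S. Trudinger, Harnack inequalities for quasi-minima of variational
integrals, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 295--308.

\bibitem{DD} I. Drelichman, R. G. Dur\'an, Improved Poincar\'e inequalities with weights,
arXiv:0711.3399 (2007).

\bibitem{FZ} X. Fan, D. Zhao, A class of De Giorgi type and H\"older continuity, Nonlinear Anal.
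36 (1999), 295--318.

\bibitem{HS} R. Hurri-Syrj\"anen, An improved Poincar\'e inequality, Proc. Amer. Math. Soc. 120
(1994), 213--222.

\bibitem{Mo} J. Moser, On Harnack's theorem for elliptic differential equations, Comm. Pure Appl.
Math. 14 (1961), 577--591.

\bibitem{SSY} M. O. Savchenko, I. I. Skrypnik, Ye. A. Yevgenieva, Continuity and Harnack
inequalities for local minimizers of non uniformly elliptic functionals with generalized Orlicz
growth under the non-logarithmic conditions, arXiv:2210.02178 (2022).

\bibitem{SSV} M. A. Shan, I. I. Skrypnik, M. V. Voitovych, Harnack's inequality for quasilinear
elliptic equations with generalized Orlicz growth, Electron. J. Differential Equations 2021,
No. 27, 1--16.

\bibitem{SY} I. I. Skrypnik, Ye. A. Yevgenieva, Harnack inequality for solutions of the
$p(x)$-Laplace equation under the precise non-logarithmic Zhikov's conditions, arXiv:2208.01970
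(2022).

\bibitem{Sur} M. D. Surnachev, On Harnack's inequality for $p(x)$-Laplacian, Keldysh Institute
Preprints (2018), No. 69, 32 pp.

\bibitem{Tr67} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear
elliptic equations, Comm. Pure Appl. Math. 20 (1967), 721--747.

\bibitem{Tr71} N. S. Trudinger, On the regularity of generalized solutions of linear,
non-uniformly elliptic equations, Arch. Rational Mech. Anal. 42 (1971), 50--62.

\bibitem{Zh} V. V. Zhikov, On the density of smooth functions in Sobolev--Orlicz spaces, Zap.
Nauchn. Sem. POMI 310 (2004), 67--81.

\end{thebibliography}

\end{document}
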